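\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\supp}{\operatorname{supp}}

\title{Products of nested full twists with even HOMFLYPT homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

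\begin{document}

\begin{abstract}
Oblomkov and Rozansky identified the homology of the closure of a product of nested full twists with the cohomology of a Koszul complex on the flag Hilbert scheme. For any number of strands we determine when this homology is even and is given by the localization formula, provided that no twist has exponent one. This happens exactly when the sizes of the inner twists lie in one of seven explicit sets. We also give the complete answer when twists of all sizes occur and the outer exponent is at least two.
\end{abstract}

\maketitle

\section{Introduction}

Jones \cite{J} computed the HOMFLYPT polynomial of torus knots using the fact that the full twist acts by a scalar in each irreducible representation of the Hecke algebra. Nested full twists act diagonally in the basis of standard tableaux, so the same method applies to them. In this paper we ask when the resulting formula lifts to the triply graded homology.

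Let $\FT_m$ be the full twist on the last $m$ out of $n$ strands, and put
\[
\beta_g=\FT_2^{g_2}\cdots\FT_n^{g_n},\qquad g_m\ge0,\quad g_n\ge1,\qquad a_i=\sum_{m\ge i}g_m\quad(1\le i\le n).
\]
The closures $L(\beta_g)$ are Coxeter links with trivial Coxeter element. Oblomkov and Rozansky \cite[Theorem 1.0.2]{OR} express their homology as the hypercohomology of a Koszul complex. Its equivariant Euler characteristic is a sum over standard tableaux $\tau$ of size $n$ \cite{GNR,OR}. This suggests the following formula for the Poincar\'e series, up to a monomial factor:
\begin{equation}\label{eq:loc}
\mathcal P(L(\beta_g))=\frac1{(1-Q)^n}\sum_\tau\prod_{i=1}^n\frac{z_i^{a_i}(1+Az_i^{-1})}{1-z_i^{-1}}
\prod_{i<j}\frac{(1-z_i/z_j)(1-QTz_i/z_j)}{(1-Qz_i/z_j)(1-Tz_i/z_j)}.
\end{equation}
Here $Q=q^2$, $T=t^2/q^2$, $z_i$ is the $(Q,T)$-weight of the box of $\tau$ labelled $i$, and identically vanishing factors are omitted. If \eqref{eq:loc} holds, the homology is \emph{even}, that is, all its $t$-degrees have the same parity.

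Evenness is known for the torus links $L(\FT_n^r)$ \cite{EH,Ho}, and Turner \cite{Tu} treated three strands. Theorem 1.0.3 of \cite{OR} asserts \eqref{eq:loc} when all $g_m$ are positive and $g_n$ is large\footnote{The hypothesis there is a chain of strict inequalities between Jucys--Murphy exponents. We read it in the order for which it means that the line bundle is ample.}, and that paper raises the problem of a precise positivity criterion. On the other hand, Su \cite{Su} recently found an algebraic knot on $32$ strands whose homology is not even.

Call a subset of $\{2,\dots,n-1\}$ \emph{admissible} if it is contained in one of the sets
\begin{gather*}
\{2,3,n-1\},\quad\{3,4,n-1\},\quad\{5,n-1\},\\
\{n-5\},\quad\{n-4,n-3\},\quad\{n-4,n-1\},\quad\{n-3,n-2,n-1\}.
\end{gather*}
Our main result is a criterion valid for every $n$, with no largeness assumption.

\begin{theorem}\label{thm:main}
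Let $M(g)=\{m<n: g_m\neq0\}$.
\begin{enumerate}
\item If $M(g)$ is admissible, then the homology of $L(\beta_g)$ is even and \eqref{eq:loc} holds.
\item If $M(g)$ is not admissible and no $g_m$ equals $1$, then the homology is not even, already in $A$-degree zero. In particular \eqref{eq:loc} fails.
\end{enumerate}
\end{theorem}

For example, for $r,s\ge2$ the twisted torus link $L(\FT_n^r\FT_m^s)$ has even homology if and only if $\min(m,n-m)\le5$. The theorem also lists all faces of the cone of exponents on which \eqref{eq:loc} holds identically.

Exponents equal to $1$ do behave differently. The next theorem includes them and gives the exact range of validity of \cite[Theorem 1.0.3]{OR}, which therefore needs a correction for $n\ge6$.

\begin{theorem}\label{thm:ample}
Suppose that $g_m\ge1$ for all $m$ and $g_n\ge2$. The homology of $L(\beta_g)$ is even, and \eqref{eq:loc} holds, in the cases
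\[
n\le5;\qquad n=6\text{ and }\min(g_2,g_4)=1;\qquad n=7\text{ and }g_2=g_5=1.
\]
In all other cases the homology is not even.
\end{theorem}

For arbitrary exponents we show that inner twists of middle size are never allowed once $g_n$ is large.

\begin{theorem}\label{thm:middle}
Fix $g_2,\dots,g_{n-1}\ge0$, with $g_m\ne0$ for some $9\le m\le n-9$. Then the homology of $L(\beta_g)$ is not even for all sufficiently large $g_n$.
\end{theorem}

Section~\ref{sec:koszul} recalls the Koszul complex. In section~\ref{sec:vanish} we prove the positive statements. The admissible sets come from the classification, due to Boos and Bulois \cite{BB}, of the parabolic subgroups with finitely many nilpotent orbits; they also relate these orbits to the dimensions of nested Hilbert schemes. The vanishing argument follows ideas of Broer \cite{Br} and Ginzburg \cite{Gi}. In section~\ref{sec:explicit} we construct odd classes from five families of nested ideals and finish the proofs of the first two theorems. Su \cite{Su} also obtains odd classes by duality from a component of excess dimension, for a different complex. Section~\ref{sec:one} proves Theorem~\ref{thm:middle} and states what remains open.

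\section{Koszul complexes and link invariants}\label{sec:koszul}

\subsection{Free Hilbert schemes}
Let $V=\CC^n$ and $G=GL(V)$. Let $B$ be the group of lower triangular matrices, and let $\fn\subset\fb\subset\fg$ be the usual Lie algebras. We use the same letter for a representation and for the associated bundle. Let $\cT_m$ be the $m$-dimensional $B$-quotient of $V$, and put $D_m=\det\cT_m$ and $\cL_m=D_m\otimes D_{m-1}^{-1}$. For any $a\in\ZZ^n$ we write
\[
\cL^a=\bigotimes\cL_i^{a_i}=\bigotimes D_m^{g_m},\qquad g_m=a_m-a_{m+1},\quad a_{n+1}=0.
\]

For $M\subset\{1,\dots,n-1\}$ let $P\supset B$ be the stabilizer of the quotients $\cT_m$, $m\in M$. A triple $(X,Y,v)$ is stable if $\CC\langle X,Y\rangle v=V$. The quotients
\[
\cX=(\fb\times\fn\times V)^{st}/B,\qquad \cX_M=(\fp\times\fp\times V)^{st}/P
\]
are smooth varieties, and the maps $\pi_M:\cX\to\cX_M$ and $\cX_M\to\cX_\emptyset$ are projective. The variety $\cX_\emptyset$ is projective over an affine variety, with $D_n$ ample. The bundles $D_m$ are globally generated, and $D_1$ is trivialized by $v$, so the value of $g_1$ never matters.

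Let $Z_M\subset\cX_M$ be the locus where $[X,Y]=0$ and $Y$ is nilpotent. It parametrizes chains of ideals $I_m\subset\CC[x,y]$ of colengths $m\in M\cup\{n\}$, supported on the line $y=0$. The fiber of $\cT_m$ is $\CC[x,y]/I_m$.

\subsection{Link homology}
Let $K=\Lambda^\bullet\fn^*$ be the Koszul complex of the section $[X,Y]$ of $\fn$, placed in non-positive degrees. We give $X$ and $Y$ the weights $Q$ and $T$. The following is \cite[Theorem 1.0.2]{OR} for the trivial Coxeter element, with the gradings of \cite[\S\S5.1, 6.4]{OR}. The identification with Khovanov--Rozansky homology is in \cite{OR2}.

\begin{theorem}[\cite{OR}]\label{thm:OR}
Up to a monomial factor,
\[
\mathcal P(L(\beta_g))=\sum_{i,j}A^it^j\dim_{Q,T}H^j(\cX,K\otimes\cL^a\otimes\Lambda^i\cT_n^*).
\]
\end{theorem}

Replacing $t^j$ by $(-1)^j$ gives the right side of \eqref{eq:loc}; see \cite[\S8]{GNR} and \cite[\S6.3]{OR}. So \eqref{eq:loc} holds if only $j=0$ contributes. We abbreviate the part of $A$-degree zero as
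\[
H^j(a)=H^j(\cX,K\otimes\cL^a).
\]

\subsection{Duality}\label{ssec:dual}
The complex $\cG_M(a)=R\pi_{M*}(K\otimes\cL^a)$ is supported on $Z_M$. We have $\dim\cX=\dim\fn+n$, $\omega_\cX=\det\fn^*\otimes D_n^{-1}$ and $K^\vee=K\otimes\det\fn[-\dim\fn]$. Hence Grothendieck duality $\DD$ gives
\begin{equation}\label{eq:dual}
\DD\,\cG_M(a)=\cG_M(-a)\otimes D_n^{-1}[n].
\end{equation}
Recall that for a coherent sheaf $\mathcal F$, the sheaf $\cH^{-i}(\DD\mathcal F)$ has support of dimension at most $i$ and vanishes for $i>\dim\supp\mathcal F$.

\subsection{Sublinks}\label{ssec:sub}
We use a geometric version of the $y$-ification argument of Gorsky and Hogancamp \cite{GH}. Allowing $Y\in\fb$ in the definition of $\cX$ gives a variety $\widetilde\cX$ with a Koszul complex $\widetilde K$. The diagonal $\mathbf y=(y_1,\dots,y_n)$ of $Y$ is a smooth map $\widetilde\cX\to\CC^n$.

Fix $c\in\CC^n$. Let $L$ be its centralizer, and let $J_1,\dots,J_s\subset\{1,\dots,n\}$ be the level sets of $c$. Then $c+\fn=B\times^{B_L}(c+\fn_L)$. For $Y\in c+\fn_L$, the operator $\operatorname{ad}Y$ is invertible on the sum of the root spaces of $\fn$ outside $L$. So the corresponding components of $[X,Y]$ form a regular sequence cutting out $X\in\fb_L$. For such $X$ and $Y$, a vector is cyclic if and only if its $s$ components are. We obtain the following \emph{factorization}: on the fiber $\mathbf y=c$, the complex $\widetilde K\otimes\cL^a$ is quasi-isomorphic to the exterior product of the complexes $K\otimes\cL^{a|J_r}$ for $GL_{|J_r|}$.

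\begin{proposition}\label{prop:sub}
For every $a$ we have $H^0(a)\neq0$. If $H^j(a')\ne0$ for some subsequence $a'$ of $a$ and some $j\ne0$, then $H^k(a)\neq0$ for some odd $k$.
\end{proposition}

\begin{proof}
Each $Q$-weight space of $R\Gamma(\widetilde\cX,\widetilde K\otimes\cL^a)$ is a perfect complex of graded $\CC[\mathbf y]$-modules. The minimal free model has terms $H^k(a)\otimes\CC[\mathbf y]$. At a point $c$ with distinct coordinates, its cohomology is $\CC[x_1,\dots,x_n]$ in degree zero. Thus $H^0(a)\ne0$.

If the odd terms vanish, the differential is zero, so the model is concentrated in degree zero. Now take $c$ to be zero at the positions of $a'$, with distinct non-zero values elsewhere. Factorization gives $H^j(a')=0$ for $j\ne0$.
\end{proof}

\section{Link homology computation}\label{sec:vanish}

\subsection{Positive degrees}
We first work without the vector $v$.

\begin{lemma}\label{lem:nakano}
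If $a$ is non-increasing, then $H^j(G\times^B(\fb\times\fn),K\otimes\cL^a)=0$ for $j>0$.
\end{lemma}

\begin{proof}
We use the following consequence of Saito's direct image theorem \cite[5.3.1, 2.3.7]{Sa}. Let $f$ be a projective semismall map from a smooth variety $E$ to an affine space. Then $H^q(E,\Omega^p)=0$ for $p+q>\dim E$. Indeed, the direct image of the constant Hodge module is a single Hodge module. The complex $Rf_*\Omega^p[\dim E-p]$ is a graded piece of its de Rham complex, which lies in non-positive degrees.

Let $\widetilde{\mathcal N}=G\times^B\fn$, of dimension $N$, and let $E$ be the total space of $\cL^{-a}$ over it. Since $\cL^a$ is globally generated on $G/B$, the map $E\to\fg\times H^0(G/B,\cL^a)^*$ is projective. Its fiber square maps to the $N$-dimensional Steinberg variety with fibers of dimension at most one, so the map is semismall.

A section $\alpha$ of $\Omega^p_{\widetilde{\mathcal N}}\otimes\cL^a$ is a form on $E$ of weight one. The map $\alpha\mapsto d\alpha\in\Omega_E^{p+1}$ is split by contraction with the Euler field. Hence $H^q(\widetilde{\mathcal N},\Omega^p\otimes\cL^a)=0$ for $p+q>N$. The symplectic form identifies $\Omega^p$ with $\Omega^{N-p}$, so this group vanishes for $q>p$.

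The infinitesimal action of $X\in\fg$ is a section of $T\widetilde{\mathcal N}$ over $\fg\times\widetilde{\mathcal N}$. Its image in $\fg/\fb$ is a regular section with zero locus $G\times^B(\fb\times\fn)$, and on that locus the section equals $[X,Y]\in\fn$. So $K$ is quasi-isomorphic to the Koszul complex of this section, which has $\CC[\fg]\otimes\Omega^p$ in degree $-p$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $\mathcal S=[(\fb\times\fn\times V)/B]$. If $\chi_i>-i$ for all $i$, then the restriction $R\Gamma(\mathcal S,\cL^\chi)\to R\Gamma(\cX,\cL^\chi)$ is an isomorphism.
\end{lemma}

\begin{proof}
We use induction on $n$; primes refer to rank $n-1$. Let $p:\mathcal S\to\mathcal S'$ delete the last rows. The complex $Rp_*\cL^\chi$ is the $\CC^*$-invariant part of the Chevalley--Eilenberg complex of the last row of $\fn$, with coefficients in the polynomials in the last row of $(X,Y,v)$, twisted by $\cL^\chi$. All generators have weights $\cL_i\cL_n^{-1}$ or $\cL_n^{-1}$. So the terms are filtered by bundles $\cL^{\chi'}$ with $\chi'_i\ge\chi_i$ for $i<n$. By induction, $R\Gamma(\mathcal S,\cL^\chi)=R\Gamma(p^{-1}\cX',\cL^\chi)$.

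The last row $u$ of the unipotent radical translates the off-diagonal part of the last row of $(X,Y,v)$ by $(u(X'-x_{nn}),uY',uv')$. Over $\cX'\times\CC$ this is a fiberwise injective map of bundles, because $v'$ is cyclic. Its cokernel $\cE$ has rank $n$. We have $p^{-1}\cX'=[\cE/\CC^*]$, $\cX=\PP(\cE)$ and $\cL_n=\cO(1)$. For $d>-n$, the direct images of $\cO(d)$ from $[\cE/\CC^*]$ and from $\PP(\cE)$ coincide.
\end{proof}

\begin{proposition}\label{prop:pos}
If $a_1\ge\dots\ge a_n\ge1$, then $H^j(\cX,K\otimes\cL^a\otimes\Lambda^i\cT_n^*)=0$ for $j>0$.
\end{proposition}

\begin{proof}
All weights of $\Lambda^\bullet\fn^*\otimes\cL^a\otimes\Lambda^iV^*$ satisfy the condition of Lemma~\ref{lem:stack}. So we may compute on $\mathcal S$, where the cohomology is
\[
\bigl(H^j(G\times^B(\fb\times\fn),K\otimes\cL^a)\otimes\CC[V]\otimes\Lambda^iV^*\bigr)^G.
\]
This vanishes for $j>0$ by Lemma~\ref{lem:nakano}.
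\end{proof}

\subsection{Negative degrees}
We need the finite half of the classification of Boos and Bulois.

\begin{theorem}[{\cite[Lemma 5.2 and \S3.2]{BB}}]\label{thm:BB}
The group $P$ has finitely many nilpotent orbits in $\fp$ if its block sizes are $(5,k,1)$, $(1,3,k,1)$, $(3,1,k,1)$ or $(1,1,1,k,1)$. The same holds after reversing the order, decreasing the sizes, or merging adjacent blocks.
\end{theorem}

The seven sets in the definition of admissibility have block sizes
\[
(2,1,k,1),\ (3,1,k,1),\ (5,k,1),\ (k,5),\ (k,1,3),\ (k,3,1),\ (k,1,1,1).
\]
So the theorem covers every admissible $M$. The commuting pairs in $\fp$ with $Y$ in a fixed orbit form a variety of dimension $\dim P$. Therefore
\begin{equation}\label{eq:dim}
\dim Z_M\le n\qquad\text{if $M\setminus\{1\}$ is admissible.}
\end{equation}
Here we also used that forgetting $I_1$ is a finite map.

\begin{proposition}\label{prop:neg}
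Let $M\setminus\{1\}$ be admissible. Suppose that on each block of $P$ the sequence $a$ is constant, or has length two and the form $(b+1,b)$. Then $H^j(\cX,K\otimes\cL^a\otimes\Lambda^i\cT_n^*)=0$ for $j<0$.
\end{proposition}

\begin{proof}
We first show that $\cG_M(-a)$ lies in non-positive degrees. Write $\fp=\mathfrak l\oplus\mathfrak u$. After pulling back to $(\fp\times\fp\times V)^{st}$, the map $\pi_M$ is a flat base change of
\[
L\times^{B_L}(\fb_L\times\fn_L)\to\mathfrak l\times\mathfrak l.
\]
The complex $K$ has a filtration with quotients $K_L\otimes\Lambda^k\mathfrak u^*[k]$, and $\mathfrak u$ is a $P$-module. So it suffices to show that $K_L\otimes\cL^{-a}$ has no cohomology in positive degrees, and this can be checked block by block.

For a constant block it is Lemma~\ref{lem:nakano}. For a block $(b+1,b)$, the direct images to $\PP^1$ of the terms of the complex are filtered by bundles $\cO(d)$ with $d\ge-1$, which have no $H^1$.

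Now \eqref{eq:dim} shows that $\DD\,\cG_M(-a)$ lies in degrees at least $-n$. By \eqref{eq:dual}, the complex $\cG_M(a)$ lies in non-negative degrees. Hence so does the cohomology of its product with $\Lambda^i\cT_n^*$.
\end{proof}

\section{Explicit computations}\label{sec:explicit}

In this section we write line bundles additively. The notation $N\ge N'$ means that $N-N'$ has a non-zero section.

\subsection{Odd classes}

\begin{lemma}\label{lem:odd}
Let $\Sigma$ be a smooth irreducible projective variety of dimension $n$. Suppose it has a generically injective map to the locus of chains in $Z_M$ supported at the origin. Let $M'\subset M$ be admissible, and suppose that the fiber of $Z_M\to Z_{M'}$ through a general point of $\Sigma$ has dimension at most one. If $\cL^a$ is pulled back from $\cX_M$ and $\omega_\Sigma+\cL^a+D_n\ge0$, then $H^{-1}(a)\neq0$.
\end{lemma}

\begin{proof}
Translation along the line $y=0$ gives a proper, generically injective map from $W=\Sigma\times\CC$ to $Z_M$. By \eqref{eq:dim} for $M'$, the dimension of $Z_M$ at a general point of the image is at most $n+1$. So the image is an irreducible component of $Z_M$. Let $\xi$ be its generic point.

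Every chain of ideals can be refined to a full chain. Hence there is a smooth variety $W'$, with a proper generically finite surjection to $W$, whose map $\rho:W'\to\cX_M$ lifts to the zero scheme of $[X,Y]$ in $\cX$. Put $\cG=\cG_M(0)$. Restriction of functions gives
\[
\cO_{\cX_M}\to\cG\to R\rho_*\cO_{W'}.
\]
The dual of the second arrow is $R\rho_*\omega_{W'}[n+1]\to\DD\cG$. By \eqref{eq:dual} it induces a map
\[
H^0(W',\omega_{W'}+\cL^a+D_n)\to H^{-1}(a).
\]

Take a non-zero section $s$ of $\omega_W+\cL^a+D_n$ and pull it back to $W'$. We show that its image is non-zero even at $\xi$, where we trivialize the line bundles. The cohomology modules of $\cG_\xi$ have finite length, so $\cH^{-n-1}(\DD\cG)_\xi$ is the Matlis dual of $\cH^0(\cG)_\xi$. Our class is the functional $\varphi\mapsto\operatorname{tr}_{W'/W}(\varphi|_{W'}\,s)$. Its value at $\varphi=1$ is $\deg(W'/W)\,s\ne0$.
\end{proof}

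\begin{lemma}\label{lem:blow}
Let $\cE\to N$ be a map from a vector bundle to a line bundle on a smooth variety $\Sigma$. Suppose that its zero scheme has codimension at least two and lies locally in a smooth hypersurface. Then there is a projective birational map $\Sigma'\to\Sigma$, with $\Sigma'$ smooth, on which the image of $\cE$ is a line bundle $N'$, and
\[
\omega_{\Sigma'}\ge\omega_\Sigma+N-N'.
\]
\end{lemma}

\begin{proof}
Principalize the ideal of the zero scheme, so that $N-N'$ is an exceptional divisor $\sum e_iE_i$. At a general point of the image of $E_i$, choose coordinates $z,w,\dots$ with $z$ in the ideal and $w$ vanishing on that image. The Jacobian vanishes along $E_i$ to order at least $\operatorname{ord}z+\operatorname{ord}w-1\ge e_i$.
\end{proof}

\subsection{Five families of nested ideals}

\begin{proposition}\label{prop:five}
Let $n$, $M_0$, $M$ be as in one of the columns of the table. Suppose that $a$ is non-increasing, that $g_m\ge2$ for $m\in M_0\cup\{n\}$, and that $g_m=0$ for $m\notin M\cup\{1,n\}$. Then $H^{-1}(a)\ne0$.
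\[
\begin{array}{c|ccccc}
 &\mathrm I&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm V\\ \hline
n&6&8&9&11&12\\
M_0&\{2,4\}&\{4,5,7\}&\{4,5\}&\{6,10\}&\{6\}\\
M&\{2,3,4,5\}&\{4,5,7\}&\{4,5,8\}&\{5,6,10\}&\{5,6,11\}
\end{array}
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:odd}, with $M'=\{3,4,5\}$ in case I and $M'=\{5,n-1\}$ otherwise. Since the $D_m$ are globally generated, the positivity condition of that lemma follows from
\[
\Theta:=\omega_\Sigma+2\sum_{m\in M_0}D_m+3D_n\ge0.
\]
Let $\fm=(x,y)$, and let $R_d$ be the space of forms of degree $d$. We build $\Sigma$ by choosing lines and quotient lines successively. For a bundle $\cE$ of rank $e$, choosing a line $\ell\subset\cE$ adds $e\ell-\det\cE$ to the canonical class. Choosing a quotient line $\kappa$ adds $\det\cE-e\kappa$. In each case a general chain determines all the choices through the ideals and their initial forms, so the map to $Z_M$ is generically injective.

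\smallskip
\emph{A common fourfold.} Choose a line $f_2\subset R_2$, a quotient line $\phi$ of $R_3/f_2R_1$, and a quotient line $\kappa$ of $f_2\oplus\phi$. Put $I_5=f_2+\fm^3$ and $I_6=\ker(I_5\to\kappa)$. On the resulting fourfold $\Sigma_0$ we have $D_6=\kappa-f_2$ and
\[
\omega_{\Sigma_0}=3f_2+(-2f_2-2\phi)+(f_2+\phi-2\kappa)=-2D_6-\phi.
\]

\emph{Case I.} Over $\Sigma_0$ choose a quotient line of $R_1$ and a quotient line of $R_2/f_2$. They define $I_2\supset I_3=\fm^2\supset I_4\supset I_5$, and they are equal to $D_2$ and $D_4$. Then $\dim\Sigma=6$ and
\[
\Theta=D_6-\phi-f_2=(\kappa-\phi)-2f_2\ge0.
\]
The forgotten ideal $I_2$ moves in $\PP^1$.

\smallskip
\emph{Case II.} A full flag in $R_2$ defines $\fm^2\supset I_4\supset I_5\supset\fm^3$. The flag variety has canonical class $-2D_4-2D_5$. Independently choose a plane $U\subset R_3$ and put $I_8=U+\fm^4$. This Grassmannian has canonical class $-4D_8$. A quotient line of $R_3/U$ defines $I_7$ and contributes $D_8-2D_7$. So $\dim\Sigma=8$ and $\Theta=0$. The forgotten ideal $I_4$ moves in $\PP^1$, since $\CC[x,y]/I_5$ has a two-dimensional socle.

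\smallskip
\emph{Case III.} Take the flag and $U$ as in case II. The maximal minors of $U\otimes R_1\to R_4$ define a map $R_4\to 2D_8$ which kills $UR_1$. They vanish only on the surface $U=hR_1$, $h\in R_2$. There the kernel is spanned by $yh\otimes x-xh\otimes y$, and the cokernel is $R_4/hR_2$. Since $xR_3\not\subset hR_2$, varying $U$ restores the rank to first order. So some minor has a non-zero differential.

Lemma~\ref{lem:blow} gives a modification of the Grassmannian with a quotient line $\psi$ of $R_4$ killing $UR_1$. Its canonical class is at least $-2D_8-\psi$. Choose a quotient line $\kappa'$ of $U\oplus\psi$ and put $I_9=\ker(I_8\to\kappa')$. Then $D_9=D_8+\kappa'$, $\dim\Sigma=9$, and
\[
\Theta\ge(-2D_8-\psi)+(-D_8+\psi-3\kappa')+3D_9=0.
\]
Again $I_4$ moves in $\PP^1$.

\smallskip
\emph{A common tenfold.} Over $\Sigma_0$ choose lines
\[
f_3\subset\ker(R_3\to\phi),\qquad f_4\subset R_4/f_3R_1,\qquad \ell\subset f_3\oplus N,
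\]
where $N=R_4/(f_3R_1+f_4)$. Let $I_{11}$ be the preimage of $\ell$ under $f_3+\fm^4\to f_3\oplus N$. It is an ideal contained in $I_6$. We have $\det(f_3\oplus N)=-f_3-f_4$, so $D_{11}=-2f_3-f_4-\ell$. The resulting tenfold $\Sigma_1$ has
\[
\omega_{\Sigma_1}=(-2D_6-\phi)+(3f_3+\phi)+(3f_4+2f_3)+(3\ell+f_3+f_4)=-2D_6-3D_{11}+f_4.
\]
In cases IV and V the forgotten ideal $I_6$ is a hyperplane in $I_5/(\fm I_5+I_{n-1})$. At a general point this space is $f_2\oplus R_3/(f_2R_1+f_3)$, so $I_6$ moves in $\PP^1$.

\smallskip
\emph{Case IV.} Over $\Sigma_1$ choose a quotient line $\kappa'$ of $(f_3\oplus N)/\ell$, and put $I_{10}=\ker(f_3+\fm^4\to\kappa')$. Then $D_{10}=\kappa'-f_3$, $\dim\Sigma=11$, and
\[
\Theta=f_4+(-f_3-f_4-\ell-2\kappa')+2D_{10}=(f_3-\ell)-4f_3\ge0.
\]

\emph{Case V.} We modify $\Sigma_1$ twice. The map $f_4\otimes R_1\to R_5/f_3R_2$ drops rank only when $f_3$ and $f_4$ are spanned by $hw$ and $hh'$, with quadrics $h,h'$ and a linear form $w\nmid h'$. This is a finite set in each plane of choices of $f_4$. There the kernel is $f_4\otimes w$ and the cokernel is $R_5/hR_3$. Since $wR_4\not\subset hR_3$, some maximal minor has a non-zero differential.

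Before choosing $\ell$, apply Lemma~\ref{lem:blow} to the map given by these minors. We get a quotient line $\psi$ of $R_5$ killing $f_3R_2+f_4R_1$. The canonical class grows by at least $-3f_3-2f_4-\psi$.

The bundle $\bar I=I_{11}/(\ker\psi+\fm^6)$ has the subbundle $f_3R_1\oplus\psi$, and the quotient is an extension of $\ell$ by $f_4$. The image of $\fm I_{11}$ in $\bar I$ consists of the pairs $(p_3u,\psi(p_4u))$ with $(p_3,p_4)\in\ell$ and $u\in R_1$. It is killed by the map
\[
\varphi:f_3R_1\oplus\psi\to\operatorname{Hom}(\ell,f_3\otimes\psi),\qquad
\varphi(bu,s)(p_3,p_4)=p_3\otimes s-b\otimes\psi(p_4u),
\]
where $b\in f_3$. The zero scheme of $\varphi$ lies in the smooth irreducible divisor $p_3=0$. It is a proper subset of that divisor because $\psi\ne0$. Lemma~\ref{lem:blow} makes the image of $\varphi$ a line bundle $\psi'$, and the canonical class grows by at least $f_3+\psi-\ell-\psi'$.

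Now $\cE=\bar I/\ker\varphi$ is a quotient of $I_{11}/\fm I_{11}$ of rank three, with $\det\cE=\psi'+f_4+\ell$. A quotient line $\kappa'$ of $\cE$ defines $I_{12}$, with $D_{12}=D_{11}+\kappa'$. Then $\dim\Sigma=12$ and
\[
\Theta\ge f_4+(-3f_3-2f_4-\psi)+(f_3+\psi-\ell-\psi')+\det\cE=-2f_3\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (1) follows from Theorem~\ref{thm:OR} and Propositions~\ref{prop:pos} and~\ref{prop:neg}, with $M=M(g)$.

In part (2), all non-zero $g_m$ are at least $2$. By Proposition~\ref{prop:sub} it is enough to find a subsequence of $a$ covered by Proposition~\ref{prop:five}. Let $M^\circ=M(g)\setminus\{n-1\}$, which is not empty.

If $M^\circ$ contains $m$ and $m'\ge m+2$, the positions $m-1,m,m+1,m',m'+1,m'+2$ give case I.

Suppose that $M^\circ=\{m,m+1\}$. Since $M(g)$ is not admissible, $m\ge4$, and either $m\le n-5$, or $m=n-4$ and $n-1\in M(g)$. In the first situation the positions $m-3,\dots,m+5$ give case III. In the second, the last eight positions give case II.

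Finally, suppose that $M^\circ=\{m\}$. Then $m\ge6$, and either $m\le n-6$, or $m=n-5$ and $n-1\in M(g)$. In the first situation the positions $m-5,\dots,m+6$ give case V. In the second, the last eleven positions give case IV. \qed

\subsection{Proof of Theorem~\ref{thm:ample}}
For $n\le5$ every set is admissible. In the other listed cases we apply Propositions~\ref{prop:pos} and~\ref{prop:neg}. For $n=6$ take $M=\{1,3,4,5\}$ if $g_2=1$, and $M=\{1,2,3,5\}$ if $g_4=1$. For $n=7$ take $M=\{1,3,4,6\}$.

In the remaining cases $a$ has a subsequence as in case I, and Proposition~\ref{prop:sub} applies. For $n=6$ it is $a$ itself. For $n=7$ use the positions $1,2,3,4,6,7$ if $g_2\ge2$, and the positions $1,2,4,5,6,7$ if $g_5\ge2$. For $n\ge8$ use $1,2,4,5,7,8$. \qed

\section{Exponents equal to one}\label{sec:one}

The construction of section~\ref{sec:explicit} needs exponents at least two. For Theorem~\ref{thm:middle} we use instead a reducible fiber and a degeneration.

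\subsection{A local invariant}
For an ideal $I\subset\CC[x,y]$ of colength $n$, let $d_a(I)$ be the top cohomological degree at $I$ of the direct image of $\widetilde K\otimes\cL^{-a}$ on $\cX_\emptyset$. This function of $I$ is upper semicontinuous.

The direct image on $\cX_\emptyset\times\CC^n$ has support finite over $\cX_\emptyset$. So, by Nakayama's lemma, $d_a(I)$ is the maximum over $c$ of the corresponding top degrees for the fibers $\mathbf y=c$. In particular, for $I$ supported on $y=0$ it is the top degree of $\cG_\emptyset(-a)$ at $I$. Factorization gives
\begin{equation}\label{eq:add}
d_a(I^1\cap\dots\cap I^s)\ge\sum_rd_{a|J_r}(I^r)
\end{equation}
whenever the $I^r$ are supported on distinct horizontal lines, and the $J_r$ partition $\{1,\dots,n\}$ into sets of sizes equal to the colengths of the $I^r$.

\subsection{Nodes}

\begin{lemma}\label{lem:node}
Let $u,w$ be local analytic coordinates at a point of $\CC^2$, such that $y$ is non-constant on both axes. If $a\in\ZZ^6$ is non-increasing and $a_3>a_4$, then $d_a(I)\ge1$ for $I=(uw,u^3+w^3)$.
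\end{lemma}

\begin{proof}
We start with an observation about any ideal $I$ supported at one point, which we translate to the origin. Suppose that $\cL^a$ comes from $\cX_M$ and that the reduced fiber $C$ of $\nu:\cX_M\to\cX_\emptyset$ over $I$ is a curve. Let $C'$ be a projective curve of full chains mapping to $C$. If the map $H^1(C,\cL^{-a})\to H^1(C',\cL^{-a})$ is non-zero, then $d_a(I)\ge1$. Indeed, $R^1\nu_*\cL^{-a}$ surjects onto $H^1(C,\cL^{-a})$, because nearby fibers have dimension at most one. Its map to $H^1(C',\cL^{-a})$ factors through $\cH^1\cG_\emptyset(-a)$.

For the ideal $(uw,u^2+w^2)$ the full chains form a $\PP^1$, on which only $I_2$ varies. For $b\in\ZZ^4$, the bundle $\cL^{-b}$ has degree $b_3-b_2$ there. So $d_b\ge1$ at this ideal if $b_2-b_3\ge2$.

Suppose now that $a_2-a_5\ge2$. The ideal $I$ is the limit of the ideals
\[
\bigl(uw,\ u^2(u-\epsilon)+w^2(w-\epsilon')\bigr).
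\]
For general $\epsilon,\epsilon'$, such an ideal defines a scheme of length four of the type just considered and two reduced points, on distinct horizontal lines. We conclude by \eqref{eq:add} with $J_1=\{1,2,5,6\}$ and semicontinuity.

Otherwise $a_2=a_3=a_4+1=a_5+1$, and we take $M=\{1,3,5\}$. The ideals $I_1$ and $I_5$ are determined by $I$. The ideal $I_3$ is either $\fm^2$ or is curvilinear and tangent to an axis. So $C$ consists of the line of ideals
\[
(w,u^2)\supset I_3\supset(uw,w^2,u^3)
\]
and the line obtained by exchanging $u$ and $w$. These meet at $\fm^2$. The bundle $\cL^{-a}$ has degree $-1$ on both lines, so $H^1(C,\cL^{-a})=\CC$.

The displayed inclusions lift each line to full chains. The full chains with $I_3=\fm^2$ form $\PP^1\times\PP^1$, and we join the two lifts by a smooth rational curve in it. This gives a chain $C'$ of three rational curves, and $C'\to C$ contracts the middle one. So the map on $H^1$ is an isomorphism, and the observation applies.
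\end{proof}

\subsection{Proof of Theorem~\ref{thm:middle}}
By Proposition~\ref{prop:sub} we may keep only the first nine and the last nine entries of $a$. Thus $n=18$ and $a_9>a_{10}$.

Consider the ideals $I=(F_3,F_6)$ of the local ring at the origin, where $F_3\in\fm^3$ and $F_6\in\fm^6$ are general. Their Hilbert function is $(1,2,3,3,3,3,2,1)$. The pairs generating a given $I$ form an open subset of $I\times(I\cap\fm^6)$. Hence these ideals form a family of dimension
\[
\dim\fm^3/I+\dim\fm^6/(I\cap\fm^6)=12+3=15.
\]

Analytically $F_3=u_1u_2u_3$, with three smooth pairwise transverse branches, none tangent to $y=0$. The function $F_6$ has order six on each branch. Comparing restrictions to the branches, we find units $e_i$ such that
\[
I=\bigl(u_1u_2u_3,\ e_1(u_2u_3)^3+e_2(u_1u_3)^3+e_3(u_1u_2)^3\bigr).
\]
Replace $u_3$ by $u_3+\epsilon$. This is a flat deformation of a complete intersection of length $18$. The three branches now meet in three points, which lie on distinct horizontal lines. At each of these points the ideal has the form in Lemma~\ref{lem:node}, and together they account for the whole length. Assign to each point three of the first nine positions and three of the last nine. Then \eqref{eq:add} and semicontinuity give $d_a(I)\ge3$.

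Translating along $y=0$, we see that some $\cH^j\cG_\emptyset(-a)$ with $j\ge3$ has support of dimension at least $16$. If $\cG_\emptyset(a)$ lay in non-negative degrees, section~\ref{ssec:dual} would bound this dimension by $18-j\le15$. Hence $\cH^k\cG_\emptyset(a)\ne0$ for some $k<0$. By Serre's theorems, for large $r$,
\[
H^k(a_1+r,\dots,a_n+r)=H^0\bigl(\cX_\emptyset,\cH^k\cG_\emptyset(a)\otimes D_n^r\bigr)\neq0.
\]
Proposition~\ref{prop:sub} completes the proof. \qed

\subsection{Questions}
Two problems remain open here. First, we have no complete criterion when $M(g)$ is not admissible and some exponent equals $1$. Theorems~\ref{thm:ample} and~\ref{thm:middle} cover only part of this range, and we do not claim that the constant $9$ is optimal. Second, we have treated only the trivial Coxeter element. Our proof of Lemma~\ref{lem:nakano} uses the symplectic form on $\widetilde{\mathcal N}$, and it does not apply to the Koszul complexes of the other Coxeter links.

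\end{document}
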